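\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introques}[introthm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F_n}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{A distance formula for $\Out(\F)$ in terms of primitive loops}
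\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every rank, the word length of $\phi\in\Out(\F)$ is comparable to the
largest number of Nielsen moves needed to reduce a single one of the cyclic words
$\phi(s_i)$, $\phi(s_is_j)$ to a letter. In $\Aut(\F)$, the length of $\phi$ is comparable
to the largest length of the inner automorphisms given by the words $\phi(s_i)$. As
applications, we show that twisting about a primitive loop is slowed down in proportion to
the distance from the roses where the loop is short, and that any two points of $\Out(\F)$
are joined by a path of linear length that visits every free factor in which their shadows
are far apart.
\end{abstract}

\maketitle

\section{Introduction}

Fix a basis $s_1,\dots,s_n$ of the free group $\F$, $n\ge2$, and let $R_0$ be the rose with
these labels. We write $\|\phi\|$ for the word length in $\Aut(\F)$ or $\Out(\F)$ with respect
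to the Nielsen generators. The notation $a\prec b$ means $a\le Cb+C$ for a constant $C$
depending only on $n$, and $a\asymp b$ means $a\prec b\prec a$. Our goal is to determine
$\|\phi\|$ up to $\asymp$.

For mapping class groups this was done by Masur and Minsky \cite{MM}, with a lower bound from
subsurface projections and a matching upper bound from hierarchy paths. For $\Out(\F)$ there
are lower bounds from the growth of words, from twisting \cite{Ali,CP} and from sub-factor
projections \cite{BF}, but none of them is sharp. Qing and Rafi \cite{QR} showed that the
expected upper bounds fail too. Folding paths can be far longer than geodesics, and an
efficient path may be forced to back-track in a sub-factor. The reason is that the price of
twisting about a loop depends on where the twisting is done.

We take this last observation as a starting point and measure distance using loops. A
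\emph{loop} is a nontrivial conjugacy class, and it is \emph{primitive} if it contains a
member of a basis. The Lipschitz distance in Outer Space is found by comparing the lengths of
finitely many primitive loops, by a theorem of White (see \cite{FM}). For the word metric,
the length of a primitive loop $\alpha$ should be replaced with
\[
 |\alpha|=\min\big\{\|\psi\| \;\big|\; \psi\in\Out(\F),\ \psi(\alpha)=[s_1]\big\},
\]
the number of Nielsen moves it takes to reduce $\alpha$ to one letter.

\begin{introthm}[Distance formula]\label{A}
For every $\phi\in\Out(\F)$,
\[
 \|\phi\|\asymp\max_\alpha|\phi(\alpha)|,
\]
where $\alpha$ ranges over the loops $[s_i]$ and $[s_is_j]$, $i<j$.
\end{introthm}

Thus reducing all of these words at once is no harder than reducing the hardest of them
alone. This is not a formal statement. The reduction of a single word is far from unique, and
it may lengthen the other words exponentially. Nor can one reduce the first word and then
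retract the problem to its stabilizer, since for $n\ge3$ that stabilizer is distorted
\cite{HMretract}.

For a free factor $A$, let $Z(A)$ be the set of roses having a sub-rose that carries $A$. In
particular, $Z(\alpha)$ is the set of roses with $\alpha$ as a petal. Theorem~\ref{A} implies
that the word distance between marked graphs $x$ and $y$ satisfies
\[
 d(x,y)\asymp\sup_{\alpha\text{ primitive}}\big|d(x,Z(\alpha))-d(y,Z(\alpha))\big| ,
\]
and that loops of bounded length in $y$ suffice in the supremum.

A second form of the formula involves no reduction at all. Let $\ad_w\in\Aut(\F)$ denote
conjugation by $w$.

\begin{introthm}\label{B}
For every $\phi\in\Aut(\F)$,
\[
 \|\phi\|\asymp\max_i\|\ad_{\phi(s_i)}\|.
\]
Consequently, if $\psi\in\Aut(\F)$ and each $\psi(s_i)$ is a subword of some
$\phi(s_j)^{\pm1}$, then $\|\psi\|\prec\|\phi\|$.
\end{introthm}

So the word metric on $\Aut(\F)$ can be recovered from its restriction to the inner
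automorphisms. However a basis is written down, it can be reached by a comparable number of
Nielsen moves.

We apply these results to the two subjects of \cite{QR}. The main tool of that paper is the
inequality $m\ge\tw_\alpha\cdot\log_5(L/50)$. Here $\tw_\alpha$ is the relative twisting
number about $\alpha$ between the ends of a sequence of $m$ folds, along which $\alpha$ has
length at least $L>50$. We replace the logarithm of the length with a distance.

\begin{introthm}\label{C}
There is $c=c(n)>0$ with the following property. Let $\alpha$ be a primitive loop and let
$x_0,\dots,x_m$ be roses, each obtained from the previous one by a transvection. If
$d(x_i,Z(\alpha))\ge L$ for all $i$, then
\[
 m\ge c\,L\,\big\lfloor \tfrac12\tw_\alpha(x_0,x_m)\big\rfloor .
\]
\end{introthm}

Up to constants, the distance to $Z(\alpha)$ is at least the logarithm of the length of
$\alpha$. It can be exponentially larger. For $n\ge 3$, counting shows that $|[s_nw]|$ is
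comparable to the length of $w$ for most words $w$ in $s_1,\dots,s_{n-1}$.

The second subject is the shadow $x|A$ of a marked graph $x$ in the free splitting graph
$\calS(A)$ of a proper free factor $A$ of rank at least $2$. Bestvina and Feighn \cite{BF}
proved that a folding path makes progress in $\calS(A)$ only while $A$ has bounded volume. By
\cite{QR}, folding paths need not resemble geodesics in $\Out(\F)$. The next theorem
applies to arbitrary paths and is linear in the word metric. Compare Behrstock's estimates
for mapping class groups \cite{Beh}.

\begin{introthm}[Shadows move only near the sub-factor]\label{D}
If $d_{\calS(A)}(x|A,y|A)\ge3$, then $d(x,Z(A))\prec d(x,y)$.
\end{introthm}

A hierarchy path has two basic features. It does not back-track in any subsurface, and it
visits every subsurface with a large projection. The first feature has no analogue in
$\Out(\F)$, by \cite{QR}. The second one does.

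\begin{introthm}\label{E}
There is $K=K(n)$ such that any two marked graphs $x,y$ are joined by a path of length
$\prec d(x,y)$ that meets $Z(A)$ for every proper free factor $A$ of rank at least $2$ with
$d_{\calS(A)}(x|A,y|A)\ge K$.
\end{introthm}

We bound the total length of this path and do not claim that its sub-paths are efficient.

All five theorems follow from one estimate, Theorem~\ref{Thm:main}. Let a point walk in the
universal cover of a marked graph while the graph changes underneath it. The \emph{cost} of a
word is the least time in which the point can walk along that word. Suppose that the edges of
$y$ have cost $m$ as seen from $x$. We cut the walks into $M$ pieces and use sphere surgery to
find a graph near $y$ in the free splitting graph, all of whose edges occur inside a
\emph{single} piece. These edges have cost about $m/M$, which sets up a recursion on $m$. The
remaining bounded distance in the free splitting graph is handled by induction on the rank.

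Unlike the formula of Masur and Minsky, ours is a maximum over loops and not a sum over
hyperbolic spaces. It does not by itself give a fast way to find short words, but it reduces
the problem of estimating $\|\phi\|$ to the following one.

\begin{introques}
For fixed $n$, can $|\alpha|$ be estimated up to a bounded factor in polynomial time?
\end{introques}

\section{Background}

Throughout, \emph{bounded} means bounded in terms of $n$ only.

\subsection{Spheres and free splittings}
A \emph{free splitting} is a minimal simplicial $\F$--tree, not a point, with trivial edge
stabilizers and no vertices of valence two. When we subdivide, the new edges are called
\emph{edgelets}. An edge divides any orbit into two parts, and so divides $\partial\F$ into two
nonempty clopen sets, its \emph{sides}. If an edge has exactly one pre-image under an
equivariant simplicial map, then it has the same sides as that pre-image. Two sets
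$U,U'\subset\partial \F$ \emph{cross} if each of $U$ and its complement meets each of $U'$ and
its complement.

A \emph{sphere} is a free splitting with one orbit of edges. It is determined by any one of
its sides, and also by the conjugacy classes of its vertex groups. A \emph{system} is a
nonempty set $S$ of spheres, no two of whose sides cross. Systems correspond to free
splittings $T_S$, and passing to a subsystem corresponds to collapsing edges. A system has at
most $3n-3$ spheres. These are the sphere systems of Hatcher \cite{Hat} in
$\#_nS^1\times S^2$. In normal form, two lifted spheres intersect exactly when their sides
cross (see \cite{HH,GP}).

Two systems are \emph{compatible} if their union is a system. The \emph{free splitting graph}
$\calS=\calS(\F)$ has systems as vertices, with compatible systems adjacent.

For $g\neq1$, let $w_g(\sigma)$ be the translation length of $g$ in $T_\sigma$. We say $g$
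\emph{meets} the sphere $\sigma$ if $w_g(\sigma)>0$. Equivalently, some side of $\sigma$
separates the fixed points $g^\pm\in\partial\F$. A set $\calL$ of nontrivial elements meets
$\sigma$ if one of its elements does. We will use Serre's lemma \cite{Ser}: if finitely many
elements and their pairwise products are elliptic in a tree, then so is the group they
generate.

\subsection{A model for $\Out(\F)$}
A system $x$ is \emph{filling} if $\F$ acts freely on $T_x$, that is, if $T_x/\F$ is a marked
graph. Let $\calX=\calX(\F)$ be the graph of filling systems, with compatible systems
adjacent, and let $d$ be its metric. It is quasi-isometric to the spine of Outer Space
\cite{CV}, so $d(R_0,\phi(R_0))\asymp\|\phi\|$. We allow paths in $\calX$ to pause. For a
sphere $\sigma$, let $Q(\sigma)$ be the set of filling systems that contain $\sigma$.

If $A$ is a free factor of rank at least $2$, the minimal $A$--subtree of $T_x$ defines the
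\emph{shadow} $x|A\in\calX(A)$. Compatible systems have compatible shadows.

\begin{definition}
A set $\calL$ of at most $n^2$ nontrivial elements \emph{detects} the sphere $\rho$ if $\calL$
does not meet $\rho$, and $\calL$ meets every sphere of every filling system outside
$Q(\rho)$.
\end{definition}

\begin{lemma}\label{Lem:detect}
If $y\in Q(\rho)$, then $\rho$ is detected by a set of elements of bounded translation length
in $T_y$.
\end{lemma}

\begin{proof}
For each of the one or two conjugacy classes of vertex groups of $\rho$, take a basis that is
short in $y$, together with its pairwise products. Let $\tau$ be a sphere that does not meet
these elements. By Serre's lemma, the vertex groups of $\rho$ are elliptic in $T_\tau$.
Comparing ranks and first homology, either $\tau=\rho$, or $\rho$ is non-separating with
vertex group $A$ and $\tau$ has the form $A*\mathbb Z$. In the second case, any marked graph
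in $Q(\tau)$ has a non-separating edge on the $\mathbb Z$ side. The sphere of this edge has
vertex group $A$, so it is $\rho$.
\end{proof}

\subsection{The cost of a segment}
Let $x_0,\dots,x_m$ be a path in $\calX$. A \emph{section of speed $k$} is a sequence of
vertices $p_i\in T_{x_i}$ such that $p_i$ and $p_{i+1}$ have pre-images in
$T_{x_i\cup x_{i+1}}$ at distance at most $k$. It can be slowed to speed $1$ by inserting $k$
pauses at each step. A \emph{section} is a section of bounded speed.

\begin{definition}
For vertices $p,q\in T_x$, the \emph{cost} $c_x(p,q)$ of the segment $[p,q]$ is the least
length of a closed path at $x$ that has a section of speed $1$ from $p$ to $q$. For $g\ne 1$,
let
\[
 \lambda_x(g)=\min_p c_x(p,gp),
\]
and let $\lambda_x(\calL)$ be the maximum of $\lambda_x$ on a finite set $\calL$.
\end{definition}

The cost is a proper $\F$--invariant metric on the vertices of $T_x$, and adjacent vertices
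are at cost $1$. The pairs $(x,p)$, with the steps of speed $1$ as edges, form a connected
locally finite graph on which $\Aut(\F)$ acts properly and cocompactly. Hence, in the Cayley
tree $T_{R_0}$,
\begin{equation}\label{Eq:ad}
 c_{R_0}(1,w)\asymp\|\ad_w\|.
\end{equation}

A collapse map between filling systems preserves medians and has fibers of bounded diameter.
So the median of three sections is a section. The same holds if some of the three are replaced
with distinct points of $\partial\F$. In particular, we can project a section to the axis of
an element. Every vertex of $T_{x_0}$ is the median of three points of $\partial\F$. We call
the section formed by their medians \emph{static}. Along a closed path, a static section
returns to its starting point.

\begin{lemma}\label{Lem:cost}
Let $x,x'\in\calX$ and let $p,q$ be vertices of $T_x$.
\begin{enumerate}[(i)]
\item If $p',q'\in[p,q]$, then $c_x(p',q')\prec c_x(p,q)$.
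\item The segment from $p$ to the axis of $g$ has cost $\prec c_x(p,gp)$. A segment of the
axis that is no longer than one period has cost $\prec\lambda_x(g)$.
\item If two non-commuting elements each move both $p$ and $q$ by cost at most $m$, then
$c_x(p,q)\prec m$.
\item There is an equivariant map $h$ from the vertices of $T_x$ to those of $T_{x'}$ with
$c_{x'}(hp,hq)\le c_x(p,q)+2d(x,x')$. In particular
$\lambda_{x'}\le\lambda_x+2d(x,x')$.
\item Let $A$ be a free factor of rank at least $2$. Let $\pi$ be the projection of $T_x$ to
the minimal $A$--subtree, followed by an $A$--equivariant choice of a nearest vertex of
$T_{x|A}$. Then $c_{x|A}(\pi p,\pi q)\prec c_x(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_i$ be a section from $p$ to $q$ along a closed path, and let $p_i,p_i'$ be static
sections starting at $p,p'$. Then $\med(p_i,u_i,p'_i)$ is a section from $p$ to $p'$. Argue in
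the same way for $q'$ and use the triangle inequality.

(ii) The segment $[p,gp]$ contains both the segment from $p$ to the axis and a full period.
Apply (i).

(iii) The segment $[p,q]$ is covered by the four segments joining $p$ and $q$ to the two axes,
together with the intersection of the axes. The action is free, so this intersection is no
longer than the sum of the two periods. Apply (i) and (ii).

(iv) Choose an equivariant family of sections along a geodesic from $x$ to $x'$.

(v) Collapse maps commute with projection to the minimal $A$--subtree. So $\pi$ takes a
section along a path to a section along its shadow.
\end{proof}

\begin{remark}\label{Rem:lift}
Paths can also be lifted. Let $A$ be a vertex group of a sphere $\sigma$, of rank at least
$2$. Take a path in $\calX(A)$, with one section for each end of the edge $T_\sigma/\F$ at the
vertex of $A$. Attach these ends at these sections, and keep the graph of the other vertex
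group fixed if there is one. This gives a sequence in $Q(\sigma)$ with bounded steps. This
construction and Lemma~\ref{Lem:cost}(v) are in the spirit of the retractions in
\cite{HMretract,HaHe}.
\end{remark}

\section{Surgery sequences}

\subsection{Simultaneous surgery}
We use the surgery of \cite{Hat}, applied to several systems at once as in the combing
diagrams of \cite{HH}. Fix a linear order on the subsets of $\partial\F$ that extends
inclusion, and fix one side of each sphere.

Let $\rho$ be a sphere with chosen side $H$, and consider a finite family of systems. Only
finitely many of their sides cross $H$. Let $U$ be the least of these, and let $\sigma$ be its
sphere. In every member of the family that contains $\sigma$, replace $\sigma$ with its two
\emph{children}, the spheres with sides $U\cap H$ and $U\smallsetminus H$. Since $U$ is minimal
for inclusion, this is the usual surgery along an innermost disk of $\rho$
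\cite[\S2.3]{HH}. Repeating it, we obtain for each member $S$ a sequence of \emph{stages}
$S=S_0,S_1,\dots$, called its \emph{surgery sequence towards $\rho$}. It has the following
properties.

\begin{enumerate}
\item[(S1)] Consecutive stages are compatible, and a sphere compatible with $\rho$ is never
removed. The process ends when all members are compatible with $\rho$. Up to pauses, the
process on a subfamily does not depend on the other members. So we may enlarge the family at
any time.

\item[(S2)] If $S$ and $S'$ are compatible, then $(S\cup S')_t=S_t\cup S_t'$. So inclusions
and compatibility are preserved. Adding a geodesic to the family shows that distances do not
increase, in $\calS$ or in $\calX$.

\item[(S3)] Subdivide each edge of $T_{S_{t+1}}$ into one edgelet for each way in which it
arises, as a surviving edge or as a child. The two children of an edge share a vertex. Folding
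them onto their parent gives an equivariant simplicial map $T_{S_{t+1}}\to T_{S_t}$. Composing,
we get a map $f\colon T_{S_t}\to T_S$ that is simplicial after subdivision. The edges crossed
by $f(e)$ are the \emph{ancestors} of $e$, and $e$ is their \emph{descendant}. In particular,
if $S$ is filling then so is $S_t$.

\item[(S4)] Suppose that $g$ does not meet $\rho$, so that no translate of $H$ separates
$g^\pm$. Then a surgered edge on the axis of $g$ has exactly one child on the axis, and any
other surgered edge has none. Hence $f$ maps the axis of $g$ homeomorphically onto the axis
of $g$. Also, $w_g(\sigma)$ is the sum of the values of $w_g$ on the two children of $\sigma$.
\end{enumerate}

\begin{theorem}[Handel--Mosher \cite{HMhyp}, Hilion--Horbez \cite{HH}]\label{Thm:hyp}
The graph $\calS$ is Gromov hyperbolic, and surgery sequences are uniform re-parametrized
quasi-geodesics in it.
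\end{theorem}

\begin{definition}
Let $x,y\in\calX$. We say $y$ is \emph{$m$--cheap over $x$} if there is an equivariant map
from the vertices of $T_y$ to those of $T_x$ that sends adjacent vertices to vertices at cost
at most $m$.
\end{definition}

From now on $m\geq 1$, and $O(m)$ stands for a quantity that is $\prec m$.

\begin{lemma}\label{Lem:stages}
Let $x_t$ be the surgery sequence of $x\in\calX$ towards $\rho$. Suppose that the finite set
$\calL$ does not meet $\rho$ and that $\lambda_x(\calL)\le m$.
\begin{enumerate}[(i)]
\item $\lambda_{x_t}(\calL)\prec m$ for all $t$.
\item If $\calL$ meets every sphere of $x_t$, then $f$ maps each edge of $T_{x_t}$
homeomorphically onto a segment of cost $\prec m$. In particular $x_t$ is $O(m)$--cheap over
$x$.
\item If $\calL$ detects $\rho$ and $\rho\notin x$, then the hypothesis of (ii) holds for all
$t$.
\item Some stage is $O(m)$--cheap over $x$ and is compatible with a sphere that does not meet
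$\calL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in\calL$. Take a closed path $x^0,\dots,x^l$ at $x$, with $l\le m$, that has a
section from some $p$ to $gp$. Project the section to the axis of $g$, and let $e^i$ be the
edge of the axis in $T_{x^i}$ that follows it. Then $e^l=ge^0$, and $e^i,e^{i+1}$ are at
bounded distance in $T_{x^i\cup x^{i+1}}$. Surger the whole path until $x$ becomes $x_t$. By
(S4), each $e^i$ has a unique descendant on the axis. By (S4) for $x^i\cup x^{i+1}$,
consecutive descendants are still at bounded distance. Their initial vertices form a section,
along a closed path of length $l$ at $x_t$, from a vertex to its $g$--translate.

(ii) Each edge $e$ lies on the axis of a conjugate $g$ of an element of $\calL$. By (S4),
$f(e)$ is a segment of the axis of $g$ that does not overlap $gf(e)$ or any other translate by
a power of $g$. So it is no longer than one period, and Lemma~\ref{Lem:cost}(ii) applies.

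(iii) Otherwise some stage contains $\rho$. The stage before the first such one is compatible
with $\rho$, so it would not have changed.

(iv) Take the first stage that is compatible with such a sphere. It exists because the last
stage is compatible with $\rho$. If it is $x$, we are done. If not, all of its spheres are
compatible with the previous stage, so they all meet $\calL$ and (ii) applies.
\end{proof}

\subsection{Quiet intervals}
Let $R$ and $B$ be compatible systems, surgered simultaneously. As long as
$R_t\cap B_t=\emptyset$, color the edges of $T_{R_t\cup B_t}$ red or blue according to the
system they come from. The maps of (S3) preserve colors. So they induce equivariant
surjections between the sets of \emph{blue components}, that is, components of the union of
the closed blue edges. An interval of times $[s,t]$ is \emph{quiet} if the two systems have no
common sphere during it and the map from time $t$ to time $s$ is injective on blue components.

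\begin{lemma}\label{Lem:quiet}
If $R_t\cap B_t=\emptyset$ for $0\le t\le N$, then $\{0,\dots,N\}$ can be partitioned into a
bounded number of quiet intervals.
\end{lemma}

\begin{proof}
Suppose that the map from time $t+1$ to time $t$ is not injective on blue components. Then
either the number of orbits of blue components increases, or it stays the same and some
stabilizer becomes strictly smaller. The number of orbits never decreases and is at most
$3n-3$. The stabilizers are vertex groups of $T_{R_t}$. So they are free factors, and their
ranks, summed over orbits, total at most $n$. Hence there are boundedly many such $t$.
\end{proof}

Let $[s,t]$ be quiet. Collapsing the blue edges gives a map
$f\colon T_{R_t}\to T_{R_s}$, and we subdivide $T_{R_t}$ to make it simplicial. A vertex of
$T_{R_t}$ is \emph{special} if it is a collapsed blue component. Thus $f$ is injective on
special vertices. Two edges of $T_{R_s}$ are \emph{linked} if they are the images of two
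edgelets that meet at a non-special vertex. Note that linked edges are adjacent in
$T_{R_s\cup B_s}$.

\begin{lemma}\label{Lem:lift}
Let $[s,t]$ be quiet and let $\tau\notin R_s$ be a sphere compatible with $R_s$. If linked
edges are adjacent in $T_{R_s\cup\tau}$, then $\tau$ is compatible with $R_t$. In particular,
$B_s$ is compatible with $R_t$.
\end{lemma}

\begin{proof}
For a vertex $v$ of $T_{R_s}$, let $Y_v$ be its pre-image in $T_{R_s\cup\tau}$. A special
vertex $v'$ has the same stabilizer as $f(v')$, by injectivity. So we can equivariantly
replace each special $v'$ with a copy of $Y_{f(v')}$, attaching each edgelet at $v'$ where its
image is attached. Call the resulting tree $T$. At a non-special vertex $v'$, the images of
all the edgelets are attached at one vertex of $Y_{f(v')}$, by hypothesis. Therefore $f$ lifts
to an equivariant simplicial map $T\to T_{R_s\cup\tau}$. This map is onto, because the target
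is minimal, and each $\tau$--edge has at most one pre-image. So the sides of $\tau$ and the
sides of $R_t$ are all sides of edges of $T$, and no two of them cross.
\end{proof}

We say a system \emph{travels $D$} during an interval if its stages in that interval form a
set of diameter at least $D$ in $\calS$. The next statement is a version of the analysis of
common descendants in \cite{HH}, which in turn follows \cite{HMhyp}. Compare also the Two Over
All Theorem of \cite{HMtwo}.

\begin{proposition}\label{Prop:merge}
For all $k$ and $N$ there is $D$ such that the following holds. If $S^1,\dots,S^N$ are within
$k$ of $S$ in $\calS$, and $S$ travels $D$ during $[0,t]$, then
$S_t\cap S^1_t\cap\dots\cap S^N_t\ne\emptyset$.
\end{proposition}

\begin{proof}
Systems that share a sphere continue to share one at all later times. Let $N=k=1$. By
Lemma~\ref{Lem:lift}, the stages of $S$ in a quiet interval for $S,S^1$ have diameter at most
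$2$. So, by Lemma~\ref{Lem:quiet}, $S$ travels a bounded amount before it shares a sphere with
$S^1$.

Let $N=1$ and $k\ge2$. Choose $B$ compatible with $S$ and within $k-1$ of $S^1$. After $S$ has
traveled a bounded amount, say at time $u$, the system $R=S_u\cap B_u$ is nonempty. It is
compatible with everything that is compatible with $B_u$, so it is within $k-1$ of $S^1_u$.
Its later stages are subsystems of those of $S$, so it travels as far as $S$ does, up to an
error of $2$. Now use induction on $k$.

For general $N$, replace $S$ with $S_u\cap S^1_u$ as soon as this is nonempty, and use
induction on $N$.
\end{proof}

\section{Distance estimate}

This section is devoted to the following theorem.

\begin{theorem}\label{Thm:main}
If $y$ is $m$--cheap over $x$, then $d(x,y)\prec m$.
\end{theorem}

We first record a consequence that uses the theorem only in the same rank.

\begin{corollary}\label{Cor:aut}
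If $\phi\in\Aut(\F)$ and $c_{R_0}(1,\phi(s_i))\le m$ for all $i$, then $\|\phi\|\prec m$.
\end{corollary}

\begin{proof}
The rose $\phi(R_0)$ is $m$--cheap over $R_0$. So $\phi=\ad_w\circ\,\psi$ with
$\|\psi\|\prec m$. Since $\ad_{\psi(s_i)}=\psi\ad_{s_i}\psi^{-1}$, Equation~\eqref{Eq:ad} gives
\[
 c_{R_0}(w,\phi(s_i)w)=c_{R_0}(1,\psi(s_i))\prec m .
\]
Thus $\phi(s_1)$ and $\phi(s_2)$ move both $1$ and $w$ by cost $\prec m$. By
Lemma~\ref{Lem:cost}(iii) and \eqref{Eq:ad}, $\|\ad_w\|\prec m$.
\end{proof}

We prove Theorem~\ref{Thm:main} by induction on $n$. For the rest of the section we assume
it, and hence Corollary~\ref{Cor:aut}, in ranks $2,\dots,n-1$.

\subsection{Graphs with a common sphere}

\begin{lemma}\label{Lem:share}
If $y$ is $m$--cheap over $x$ and $x\cap y\neq\emptyset$, then $d(x,y)\prec m$.
\end{lemma}

\begin{proof}
Let $\sigma\in x\cap y$. Collapse maximal trees to turn $x$ and $y$ into roses, keeping the
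edge of $\sigma$ if it is non-separating. After applying an automorphism, the first rose is
$R_0$ and the second is labeled by a basis $b_1,\dots,b_n$ of one of two forms.
\begin{enumerate}[(a)]
\item The elements $b_1,\dots,b_k$ form a basis of $A=\langle s_1,\dots,s_k\rangle$, and the
remaining ones form a basis of $A'=\langle s_{k+1},\dots,s_n\rangle$, where $0<k<n$.
\item The elements $b_1,\dots,b_{n-1}$ form a basis of $A=\langle s_1,\dots,s_{n-1}\rangle$,
and $b_n=us_nv$ with $u,v\in A$.
\end{enumerate}
By Lemma~\ref{Lem:cost}(iv), the $b_i$ move some vertex $q\in T_{R_0}$ by cost $\prec m$. By
Lemma~\ref{Lem:cost}(i) and (ii), we may replace $q$ with its projection to the Cayley tree
of $A$, or of $A'$ in case (a). In case (a), one of these two projections is the vertex $1$.
In case (b), we conjugate the basis by an element of $A$, which preserves its form, so that
the projection is $1$. In both cases $c_{R_0}(1,b_i)\prec m$ for all $i$.

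By Lemma~\ref{Lem:cost}(v) and Corollary~\ref{Cor:aut} in lower rank, the automorphism
$s_i\mapsto b_i$ of $A$ has length $\prec m$. This is trivial if $A$ has rank one. The same
holds for $A'$, which settles case (a).

In case (b), it remains to bound the lengths of $s_n\mapsto us_n$ and $s_n\mapsto s_nv$. By
Lemma~\ref{Lem:cost}(i), the segments $[1,u]$ and $[1,v]$ have cost $\prec m$. If $n\ge3$,
they also have cost $\prec m$ in $A$, by Lemma~\ref{Lem:cost}(v). We then use
Remark~\ref{Rem:lift} to slide one end of the edge $s_n$ along $u$, or along $v$, while the
other end follows a static section. If $n=2$, then $u$ and $v$ are powers of $s_1$. Their
exponents are $O(m)$ by \eqref{Eq:ad}, since cyclic subgroups of
$\Aut(\mathbb F_2)<\Out(\mathbb F_3)$ are undistorted \cite{Ali}.
\end{proof}

\begin{lemma}\label{Lem:adjacent}
Let $\tau$ and $\rho$ be compatible spheres, and suppose that $d(x,Q(\tau))\le m$.
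\begin{enumerate}[(i)]
\item If $\calL$ detects $\rho$ and $\lambda_x(\calL)\le m$, then $d(x,Q(\rho))\prec m$.
\item If $y\in Q(\rho)$ is $m$--cheap over $x$, then $d(x,y)\prec m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{Lem:cost}(iv) we may assume $\tau\in x$, and we may also assume
$\rho\notin x$. The last stage of the surgery sequence of $x$ towards $\rho$ contains $\tau$,
and it is $O(m)$--cheap over $x$ by Lemma~\ref{Lem:stages}. By Lemma~\ref{Lem:share} it is
within $O(m)$ of $x$. Adding $\rho$ to it gives an adjacent point of $Q(\rho)$.

(ii) The set $\calL$ given by Lemma~\ref{Lem:detect} has $\lambda_x(\calL)\prec m$. By (i),
some $x'\in Q(\rho)$ is within $O(m)$ of $x$. Then $y$ is $O(m)$--cheap over $x'$, and
Lemma~\ref{Lem:share} applies.
\end{proof}

\subsection{Bounded distance in the free splitting graph}
A short path in $\calS$ may pass through spheres $\beta$ for which $Q(\beta)$ is very far away
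in $\calX$. The next lemma replaces such a sphere with a nearby one.

\begin{lemma}\label{Lem:nearby}
Suppose that $\calL$ detects $\rho$, that $\rho\notin x$, and that $\lambda_x(\calL)\le m$.
Let $R\subset x$ be a system and let $B$ be compatible with $R$. Surger $x,R,B$ towards
$\rho$, and suppose that $[0,t]$ is quiet for $R,B$. Then there is a sphere $\tau$ compatible
with $R_t$ such that $d(x,Q(\tau))\prec m$. Consequently $d(x,x_t)\prec m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:stages}, $\calL$ meets every sphere of $x_t$, and $x_t$ is $O(m)$--cheap over
$x$. So the last assertion follows from the first and Lemma~\ref{Lem:adjacent}(ii).

Consider the equivalence relation on the edges of $T_R$ generated by linking. The union of an
equivalence class is a subtree $Y$. Its stabilizer $G_Y$ has at most $3n-3$ orbits of edges in
$Y$. There are two cases.

\medskip
\noindent\emph{Case 1: some $Y$ has a vertex $v$ that lies on exactly one edge $e$ of $Y$.}
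Let $e'$ be an edgelet of $T_{R_t}$ over $e$, and let $v'$ be its endpoint over $v$. The
edgelet $e'$ lies on the axis of a conjugate of an element of $\calL$. By (S4), the other
edgelet of this axis at $v'$ maps to an edge at $v$ different from $e$. That edge is not in
$Y$, so $v'$ is special. There is at most one special vertex over $v$. Hence all the edgelets
over $e$ issue from the same vertex $v'$.

It follows that the side of $e$ away from $v$ is the union of the sides of these edgelets away
from $v'$. Such a union crosses no side of $T_{R_t}$. So we can take $\tau$ to be the sphere of
$e$, which belongs to $x$.

\medskip
\noindent\emph{Case 2: there is no such vertex.} Then each $Y$ is the minimal subtree of
$G_Y$, that is, the union of the axes of its hyperbolic elements.

We first find generators of small cost for $G_Y$. Regard the edges of $T_R$ as edges of $T_x$,
and those of $T_{R_t}$ as edges of $T_{x_t}$. By Lemma~\ref{Lem:stages}(ii) and
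Lemma~\ref{Lem:cost}(i), if two edges of $T_{x_t}$ are at bounded distance, then any of their
ancestors in $T_x$ are at cost $\prec m$ from each other. The pre-image in $T_{x_t}$ of a
vertex of $T_{R_t}$ is a subtree with bounded quotient by its stabilizer. So any two edges at
that vertex are joined by a chain of edges at the same vertex, with consecutive ones at
bounded distance in $T_{x_t}$. Therefore the edges of $Y$ form a connected graph when we join
those at cost at most $Cm$, for a suitable bounded $C$. This graph is locally finite, and
$G_Y$ acts freely on its vertices with a bounded number of orbits. Hence $G_Y$ is generated by
finitely many elements that move one vertex of $T_x$ by cost $\prec m$.

Let $\calL'$ consist of these generators and their nontrivial pairwise products, for one $Y$
in each orbit. Then $\lambda_x(\calL')\prec m$. Fix $\beta\in B$. Linked edges are adjacent in
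$T_{R\cup B}$, so each $G_Y$ fixes a vertex of $T_\beta$, and $\calL'$ does not meet $\beta$.

Apply Lemma~\ref{Lem:stages}(iv) to the surgery sequence of $x$ towards $\beta$. We obtain a
stage $y$ that is $O(m)$--cheap over $x$ and is compatible with a sphere $\tau$ that does not
meet $\calL'$. Since $R$ is compatible with $\beta$, we have $R\subset y$. By
Lemma~\ref{Lem:share}, $d(x,Q(\tau))\prec m$.

By Serre's lemma, every $G_Y$ is elliptic in $T_\tau$. Each edge of $T_R$ lies on the axis of
an element of some $G_Y$, so $\tau\notin R$. The minimal $G_Y$--subtree of $T_{R\cup\tau}$
contains no $\tau$--edge, so it maps isomorphically onto $Y$. Thus linked edges are adjacent
in $T_{R\cup\tau}$, and $\tau$ is compatible with $R_t$ by Lemma~\ref{Lem:lift}.
\end{proof}

\begin{proposition}\label{Prop:local}
For every $k$ there is $C_k=C_k(n)$ with the following property. Suppose that $\calL$ detects
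$\rho$, that $\lambda_x(\calL)\le m$, and that $d_\calS(R,\rho)\le k$ for some system
$R\subset x$. Then $d(x,Q(\rho))\le C_k\,m$.
\end{proposition}

\begin{proof}
For $k\le1$ this is Lemma~\ref{Lem:adjacent}(i). Let $k\ge2$ and assume $\rho\notin x$. Choose
$B$ compatible with $R$ and within $k-1$ of $\rho$, and surger $x,R,B$ towards $\rho$. Let $u$
be the first time at which $R_u\cap B_u\neq\emptyset$, or the last time if there is no such
time.

By Lemma~\ref{Lem:quiet}, the times before $u$ form a bounded number of quiet intervals. For
each such interval $[s,t]$ we have $\rho\notin x_s$ by Lemma~\ref{Lem:stages}(iii), and
$\lambda_{x_s}(\calL)\prec m$ by Lemma~\ref{Lem:stages}(i). Lemma~\ref{Lem:nearby} then gives
$d(x_s,x_t)\prec m$. Therefore $d(x,x_u)\prec m$.

If $u$ is the last time, then $x_u$ is adjacent to $Q(\rho)$. Otherwise $R_u\cap B_u$ is a
subsystem of $x_u$ within $k-1$ of $\rho$, and we use induction on $k$.
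\end{proof}

\subsection{Reducing the cost}
For real $m\ge1$, let $\delta(m)$ be the supremum of $d(x,y)$ over all pairs with $y$
$m$--cheap over $x$. It is finite, since the cost is proper and $\Out(\F)$ acts cocompactly on
$\calX$. In the next proposition it is essential that $C$ does not depend on $M$.

\begin{proposition}\label{Prop:global}
There is $C=C(n)\geq 1$, and for every integer $M\ge1$ there is $K_M=K_M(n)$, with the
following property. If $\calL$ detects $\rho$, $\lambda_x(\calL)\le m$ and $m\ge M$, then
\[
 d(x,Q(\rho))\le K_M\,m+\delta(Cm/M).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: cutting the walks into pieces.} For each $g\in\calL$, choose a closed path at
$x$ of length at most $m$, with a section on the axis of $g$ that goes from a vertex to its
$g$--translate. Cut the path into $M$ sub-paths of length at most $2m/M$, at points
\[
 x=z(g,0),\ z(g,1),\ \dots,\ z(g,M)=x.
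\]
For each $k$, choose $\zeta(g,k)\in\partial\F\smallsetminus\{g^\pm\}$ whose projection to the
axis of $g$ in $T_{z(g,k)}$ is the position of the section at that time. We may take
$\zeta(g,M)=g\,\zeta(g,0)$.

Let $I(g,k)$ be the segment of the axis in $T_{z(g,k)}$ between the projections of
$\zeta(g,k)$ and $\zeta(g,k+1)$. We can cross it by following the section along one sub-path
and then following the projection of $\zeta(g,k+1)$ back along the same sub-path. Hence
\begin{equation}\label{Eq:piece}
 I(g,k)\ \text{ has cost }\prec m/M\ \text{ in }\ T_{z(g,k)}.
\end{equation}
Let $\mathcal Z$ be the set of all the $z(g,k)$. It has at most $n^2M$ elements, all within
$m$ of $x$.

\medskip
\noindent\emph{Step 2: bringing the surgery sequences together.} By Theorem~\ref{Thm:hyp}
there is a bounded $\Delta$ with the following property. For any $z\in\calX$ and any sphere
$\tau\in z$, each stage of $x$ towards $\rho$ is within $\Delta$ in $\calS$ of a stage of $x$
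towards $\tau$ or of a stage of $z$ towards $\rho$.

Let $\Lambda$ be a large integer, depending only on $n$ and $M$, to be chosen below. If some
point within $2m$ of $x$ in $\calX$ is within $\Lambda+\Delta$ of $\rho$ in $\calS$, then we
are done by Lemma~\ref{Lem:cost}(iv) and Proposition~\ref{Prop:local}. Assume there is no such
point. In particular $\rho\notin x$, and there is a stage $P$ of $x$ towards $\rho$ with
$d_\calS(P,\rho)=\Lambda$.

Let $z\in\mathcal Z$. By (S1) and (S2), the stages of $x$ towards a sphere of $z$ stay within
$m$ of $z$, and so within $2m$ of $x$. None of them can be within $\Delta$ of $P$ in $\calS$.
Therefore some stage $P^z$ of $z$ towards $\rho$ is within $\Delta$ of $P$.

Now restart the clock, and surger $P$ and all the $P^z$ simultaneously towards $\rho$. In
total, $P$ travels at least $\Lambda-1$. By Proposition~\ref{Prop:merge}, there are a time
$t_1$ and a sphere $\sigma\in P_{t_1}$ that belongs to all of the systems
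\[
 y^z:=P^z_{t_1},\qquad z\in\mathcal Z .
\]
Every sphere of every $y^z$ is within $2$ of $P_{t_1}$. Applying the proposition again, we get
a time $t_2$ and a sphere $\sigma^+\in P_{t_2}$ that descends from \emph{every} sphere of
\emph{every} $y^z$. We can choose $t_1$ and $t_2$ so that the amount $P$ travels during
$[0,t_2]$ is bounded in terms of $n$ and $M$, independently of $\Lambda$.

Let $W=\sum_{g\in\calL}w_g$. By Lemma~\ref{Lem:stages}(iii), $W\ge1$ on every sphere of every
stage of $P$. No sphere of $P_t$ survives while $P_t$ travels $3$, and by (S4) one of its
children has at most half of its weight $W$. So if $P$ travels $3j$ after time $t_2$, then
$W(\sigma^+)\ge2^j$. We choose $\Lambda$ large enough to force $W(\sigma^+)\ge7Mn^2$. Then
some $g\in\calL$ has
\[
 w_g(\sigma^+)\ge7M .
\]
Fix this $g$ and write $\zeta_k=\zeta(g,k)$.

\medskip
\noindent\emph{Step 3: one piece contains five tiles.} Consider the surgery sequence of the
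single sphere $\sigma$ from time $t_1$ to time $t_2$. By (S4), the $\sigma^+$--edges on the
axis of $g$ map to non-overlapping segments of the axis in $T_\sigma$. We call these segments
\emph{tiles}. There are at least $7M$ tiles per period.

Let $a_k$ be the projection of $\zeta_k$ to the axis in $T_\sigma$. It is determined by the
sides of $\sigma$ that contain $\zeta_k$. Thus neither the tiles nor the $a_k$ depend on a
choice of $z\in\mathcal Z$. Since $a_M=ga_0$, at least $7M$ tiles overlap $[a_0,a_M]$. At most
$M+1$ of them have some $a_k$ in their interior, and each of the others lies between $a_k$ and
$a_{k+1}$ for some $k$. So, for some $k$, five tiles lie between $a_k$ and $a_{k+1}$.

\medskip
\noindent\emph{Step 4: a cheaper graph.} For this $k$, let $z=z(g,k)$ and $y=y^z$. The five
tiles come from five $\sigma^+$--edges of the tree of $P^z_{t_2}$. Their images in $T_y$ are
non-overlapping segments $J_1,\dots,J_5$ of the axis of $g$, which we number in order. Each
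contains a $\sigma$--edge lying between the projections of $\zeta_k$ and $\zeta_{k+1}$. So
$J_2$, $J_3$ and $J_4$ lie entirely between these projections. By the choice of $\sigma^+$,
each $J_i$ contains an edge from every orbit of edges of $T_y$.

Since $y$ is a stage of $z$ towards $\rho$, we have the map $f\colon T_y\to T_z$, which is a
homeomorphism on the axis of $g$. Let $V$ be the sum of the lengths of the paths $f(e)$, over
one edge $e$ from each orbit. Then each $f(J_i)$ has length at least $V$. By the Bounded
Cancellation Lemma \cite{Coo}, \cite[Lemma 3.1]{BFH}, $f$ maps every line into the
$V$--neighborhood of the line with the same ends. Applying this to the lines from a point
$\zeta$ to $g^+$ and to $g^-$, we see that $f$ sends the projection of $\zeta$ to the axis in
$T_y$ to within $V$ of its projection in $T_z$. Hence $f(J_3)\subset I(g,k)$.

Every edge of $T_y$ has a translate in $J_3$. By \eqref{Eq:piece}, Lemma~\ref{Lem:cost}(i) and
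$m\ge M$, it follows that $y$ is $(Cm/M)$--cheap over $z$, where $C$ depends only on $n$. So
\[
 d(x,y)\le m+\delta(Cm/M).
\]
Finally, $\lambda_z(\calL)\le3m$, so $\lambda_y(\calL)\prec m$ by Lemma~\ref{Lem:stages}(i).
Also $d_\calS(y,\rho)\le\Lambda+\Delta$ by (S2). Proposition~\ref{Prop:local} now bounds
$d(y,Q(\rho))$ by a multiple of $m$ that depends only on $n$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $y$ be $m$--cheap over $x$, with $m\ge M$, and pick $\rho\in y$. By
Lemma~\ref{Lem:detect}, $\rho$ is detected by a set $\calL$ with $\lambda_x(\calL)\prec m$. So
Proposition~\ref{Prop:global} gives a bound on $r=d(x,Q(\rho))$. The graph $y$ is
$(m+2r)$--cheap over a nearest point of $Q(\rho)$, and so $d(x,y)\prec m+r$ by
Lemma~\ref{Lem:share}. Altogether,
\[
 \delta(m)\le K'_M\,m+C'\,\delta(C'm/M)\qquad\text{for all } m\ge M,
\]
where $C'\ge1$ is an integer depending only on $n$. Take $M=2C'^2$ and
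$K=\max\{\delta(M),2K'_M\}$. The inequality $\delta(m)\le Km$ holds for $1\le m\le M$. For
$m>M$ we have $1\le C'm/M\le m/2$. So, by induction on $\lfloor\log_2m\rfloor$,
\[
 \delta(m)\le K'_M\,m+\tfrac12Km\le Km. \qedhere
\]
\end{proof}

\section{Word length in $\Out(\F)$}

\begin{proposition}\label{Prop:factor}
Let $A\ne1$ be a free factor generated by finitely many elements that each move one vertex
$p\in T_x$ by cost at most $m$. Then $d(x,Z(A))\prec m$. In particular, for every primitive
loop $\alpha$,
\begin{equation}\label{Eq:primitive}
 d(x,Z(\alpha))\asymp\lambda_x(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, and we may assume $A\neq\F$. Let $\calL$ consist of the nontrivial
generators and their nontrivial pairwise products. Surger $x$ towards any sphere in which $A$
is elliptic. By Lemma~\ref{Lem:stages}(iv), Serre's lemma and Theorem~\ref{Thm:main}, there
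are a sphere $\tau$ with a vertex group $A'\supset A$ and a point $x'\in Q(\tau)$ with
$d(x,x')\prec m$.

If $A=A'$, then $A$ is carried by a subgraph of $x'$, and collapsing a suitable maximal tree
gives a rose in $Z(A)$. Otherwise $A$ is a proper free factor of $A'$, and the rank of $A'$ is
between $2$ and $n-1$. By Lemma~\ref{Lem:cost}(iv) and (v), the generators of $A$ move a vertex
of $T_{x'|A'}$ by cost $\prec m$. By induction, a path of length $\prec m$ in $\calX(A')$ leads
from $x'|A'$ to a rose in which a sub-rose carries $A$. Lift this path using static sections,
as in Remark~\ref{Rem:lift}, and collapse a maximal tree.

This also proves one inequality in \eqref{Eq:primitive}. The other follows from
Lemma~\ref{Lem:cost}(iv), because $\lambda_y(\alpha)=1$ for $y\in Z(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Clearly $|\phi(\alpha)|\le\|\phi\|+|\alpha|$. For the converse, let $m\geq1$ bound the numbers
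$|\phi(\alpha)|$ in the statement. Lift $\phi$ to $\Aut(\F)$ and set $b_i=\phi(s_i)$. By
Lemma~\ref{Lem:cost}(iv), $\lambda_{R_0}(b_i)$ and $\lambda_{R_0}(b_ib_j)$ are $\prec m$.

If the axes of $b_i$ and $b_j$ in $T_{R_0}$ are disjoint, then the bridge between them lies on
the axis of $b_ib_j$ and is shorter than one period. So it has cost $\prec m$. Let $Y_i$ be the
union of the axis of $b_i$ with its bridges to the other axes. The subtrees $Y_i$ meet
pairwise, so they have a common vertex $q$. By Lemma~\ref{Lem:cost}(i) and (ii), each $b_i$
moves $q$ by cost $\prec m$. Hence $\phi(R_0)$ is $O(m)$--cheap over $R_0$, and
$\|\phi\|\prec m$ by Theorem~\ref{Thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
One inequality holds because $\ad_{\phi(s_i)}=\phi\ad_{s_i}\phi^{-1}$. The other is
Corollary~\ref{Cor:aut} combined with \eqref{Eq:ad}. If $u$ is a subword of $w^{\pm1}$, then
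$\|\ad_u\|\prec\|\ad_w\|$ by Lemma~\ref{Lem:cost}(i). This gives the last assertion.
\end{proof}

\section{Twisting and shadows in sub-factors}

\subsection{Twisting estimate}
We use the relative twisting number of Clay and Pettet \cite{CP}, in the form given in
\cite{QR}. For $g\in\alpha$ and an edge $e$ of $T_y$, count the edges on the axis of $g$ in
$T_x$ whose sides cross those of $e$, and divide by the period. Then $\tw_\alpha(x,y)$ is the
integer part of the maximum of this ratio. Since $\lambda_x\ge1$, Theorem~\ref{C} follows from
\eqref{Eq:primitive} and the next statement, in which $\alpha$ need not be primitive.

\begin{theorem}
There is $c=c(n)>0$ such that, if $x_0,\dots,x_m$ is a path in $\calX$ and
$\lambda_{x_i}(\alpha)\ge L$ for all $i$, then
$m\ge cL\lfloor\frac12\tw_\alpha(x_0,x_m)\rfloor$.
\end{theorem}

\begin{proof}
Let $N=\tw_\alpha(x_0,x_m)\geq 2$ be realized by $g\in\alpha$ and an edge $e$ of $T_{x_m}$.
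Order the axes of $g$ in the direction of translation. For
$\xi\in\partial\F\smallsetminus\{g^\pm\}$, let $p_i(\xi)$ be the projection of $\xi$ to the
axis in $T_{x_i}$. Given two such points $\xi,\eta$, define integers $\nu_i$ by
\[
 g^{\nu_i}p_i(\xi)\le p_i(\eta)<g^{\nu_i+1}p_i(\xi).
\]
A collapse map increases this integer by $0$ or $1$. So $|\nu_{i+1}-\nu_i|\le1$.

Consider the first and the last edge of the axis in $T_{x_0}$ whose sides cross those of $e$.
We choose $\xi$ behind the first and $\eta$ in front of the last, so that $\nu_0\ge N$. By the
definition of crossing, we are free to choose each of them on either side of $e$. If $e$ is
not on the axis in $T_{x_m}$, we choose both on the side away from the axis, and then
$\nu_m=0$. If $e$ is on the axis, we choose $\eta$ behind $e$ and $\xi$ in front of it, and
then $\nu_m<0$.

Thus there are $\lfloor N/2\rfloor$ non-overlapping intervals $[i,j]$ with
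$\nu_i=\nu_j+2$. On such an interval, with $k=\nu_j$, the section
\[
 \med\big(g^{k+1}p_t(\xi),\ g^{k+2}p_t(\xi),\ p_t(\eta)\big),\qquad i\le t\le j,
\]
goes from $g^{k+2}p_i(\xi)$ to $g^{k+1}p_j(\xi)$. Returning along the static section
$g^{k+1}p_t(\xi)$ shows that $L\le\lambda_{x_i}(g)\prec j-i$. Since $j-i\geq1$, summing over
the intervals gives the theorem.
\end{proof}

\subsection{Shadows}
Let $A$ be a proper free factor of rank at least $2$. Systems that share a sphere are at
distance at most $2$, so the next statement implies Theorem~\ref{D}.

\begin{theorem}\label{Thm:shadow}
If $x|A$ and $y|A$ have no common sphere, then $d(x,Z(A))\prec d(x,y)$.
\end{theorem}

\begin{proof}
Let $x=x_0,\dots,x_m=y$ be a geodesic. An edge of $T_{x|A}$ is a segment $[u,v]$ of $T_x$. We
show that $c_x(u,v)\prec m$. It then follows that $A$ has a basis that moves a vertex by cost
$\prec m$, and Proposition~\ref{Prop:factor} finishes the proof.

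Let $\partial^-,\partial^+\subset\partial A$ be the sides of this edge at $u$ and at $v$. Fix
$\xi\in\partial^-$ and $\eta\in\partial^+$, and order the line $(\xi,\eta)$ in each $T_{x_i}$
from $\xi$ to $\eta$. Let $p$ be a vertex of $T_x$ in the interior of $[u,v]$. Extend it to a
static section $p_i=\med(\xi,\eta,\zeta)$, for a suitable $\zeta\in\partial\F$.

Suppose that, in $T_y$, all of $\partial^-$ projects to the line strictly before $p_m$ and all
of $\partial^+$ projects strictly after $p_m$. Then the edge following $p_m$ divides
$\partial A$ into $\partial^-$ and $\partial^+$. This gives a common sphere of $x|A$ and
$y|A$, contrary to the hypothesis.

So, up to symmetry, there is $\xi'\in\partial^-$ whose projections $q_i=\med(\xi,\eta,\xi')$
satisfy $q_m\ge p_m$. On the other hand $q_0\le u$. The section $\med(\xi,p_i,q_i)$ goes from
$q_0$ to $p_m$. Returning along $p_i$ gives $c_x(q_0,p)\prec m$, and hence
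$c_x(u,p)\prec m$.

Thus every vertex of $[u,v]$ is at cost $\prec m$ from $u$ or from $v$. There are two adjacent
vertices of which the first is close to $u$ and the second is close to $v$. Therefore
$c_x(u,v)\prec m$.
\end{proof}

Write $d_A(x,y)=d_{\calS(A)}(x|A,y|A)$. We need the Behrstock inequality for sub-factors.

\begin{theorem}[Bestvina--Feighn {\cite[\S4]{BF}}]\label{Thm:BF}
Let $n\geq3$. There are a constant $K_0$ and a finite coloring of the conjugacy classes of
proper free factors of rank at least $2$ with the following property. For distinct $A,B$ of
the same color, there are points $\pi_A(B)\in\calS(A)$ and $\pi_B(A)\in\calS(B)$ such that,
for every $z\in\calX$,
\[
 \min\big\{d_{\calS(A)}(z|A,\pi_A(B)),\ d_{\calS(B)}(z|B,\pi_B(A))\big\}\le K_0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{E}]
We may assume that $n\ge3$ and that $K_0$ is an integer. Let $K=4K_0+5$, and let
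$x=x_0,\dots,x_m=y$ be a geodesic in $\calX$. Suppose that $d_A(x,y)\ge K$. The function
$d_A(x,x_i)$ changes by at most $1$ at each step. So there is an interval of indices $I_A$ on
which it goes from $2K_0+1$ to $2K_0+4$ and stays between these values. For $i\in I_A$, the
shadows of $x$, $x_i$ and $y$ in $\calS(A)$ are pairwise more than $2K_0$ apart.

We claim that $I_A$ and $I_B$ are disjoint when $A\neq B$ have the same color. Suppose that
$i$ lies in both. At most one of the three points $x,x_i,y$ has its shadow within $K_0$ of
$\pi_A(B)$, and at most one has its shadow within $K_0$ of $\pi_B(A)$. The remaining point
contradicts Theorem~\ref{Thm:BF}.

Hence the lengths of the intervals satisfy $\sum_A|I_A|\prec m$, and each is at least $3$. The
shadows of the two ends of $I_A$ are at distance at least $3$. By Theorem~\ref{Thm:shadow},
the geodesic at the start of $I_A$ is within $O(|I_A|)$ of $Z(A)$. For each $A$, insert at that
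point a trip to $Z(A)$ and back. The resulting path meets every such $Z(A)$ and has length
$\prec m$.
\end{proof}

\end{document}
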